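\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{tabularx}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{fullpage}

\newcommand{\Order}{\mathrm{O}}
\newcommand{\Rank}{\textsc{Ranking}}
\newcommand{\Cat}{\textsc{Category}}
\newcommand{\MBM}{\textsc{MBM}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{On the Power of Categories for Online Bipartite Matching with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An online algorithm with advice may consult a bit string prepared by an oracle that knows the whole input.
For online maximum bipartite matching (\MBM), D\"urr, Konrad and Renault \cite{dkr16} proved that a
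deterministic algorithm needs $\Omega(n \log \frac{1}{\eps})$ advice bits to be $(1-\eps)$-competitive,
and that $\Order(n/\eps^5)$ bits are enough. We give short, self-contained proofs of both statements.

In our algorithm, the advice assigns one of $k$ categories to each offline vertex, and every arriving vertex
takes a free neighbour of smallest category. With categories computed by deferred acceptance, the competitive
ratio is $\frac{k}{k+1}$. This also lowers the upper bound to $\Order(n \log \frac{1}{\eps})$, which is optimal.
The lower bound is obtained by counting the inputs that one advice string can serve.
\end{abstract}

\section{Introduction}

\paragraph*{Online Bipartite Matching}
An instance of \MBM{} is a bipartite graph $G = (A,B,E)$ with $|A| = n$ and $|B| = m = \Theta(n)$.
The vertices of $A$ are revealed one by one, each with its edges. An online algorithm must at once either match
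the new vertex to a free neighbour or leave it unmatched for good. It is \emph{$\rho$-competitive} if its matching
always has at least $\rho$ times the maximum size. The best possible ratio is $\frac12$ for deterministic algorithms
and, in expectation, $1-\frac1e$ for randomized ones. Karp, Vazirani and Vazirani \cite{kvv90} attain the latter by
ordering $B$ at random and running \Rank, which gives each arriving vertex its first free neighbour in that order.

\paragraph*{Online Algorithms with Advice}
Better ratios require information about the future, and the advice model \cite{bkkkm09} measures this information
in bits. Miyazaki \cite{m14} showed that an optimal matching costs $\Theta(n \log n)$ bits.\footnote{We write
$\log$ for the binary logarithm and $\ln$ for the natural one.} The main result of D\"urr, Konrad and Renault
\cite{dkr16} is that a linear number is necessary and sufficient once a small constant fraction of the matching may be lost:
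\begin{quote}
A deterministic $(1-\eps)$-competitive algorithm for \MBM{} exists with $\Order(n/\eps^5)$ advice bits, for every
$\eps > 0$, and requires $\Omega(n \log \frac1\eps)$ advice bits, for $0 < \eps \le \frac16$.
\end{quote}

\paragraph*{Our Objective and Previous Results}
Our aim is a simpler proof of this result. Each half of the original proof depends on a separate theorem.
The upper bound simulates all $\Order(1/\eps^5)$ passes of the streaming algorithm of Eggert et al.~\cite{ekms12}
and inherits its analysis of augmenting paths. The lower bound is a reduction from string guessing and uses the
entropy bound of B\"ockenhauer et al.~\cite{bhkkss14}.

Simpler streaming algorithms have been found since then, notably the $\Order(1/\eps^2)$-pass auction of Assadi, Liu
and Tarjan \cite{alt21}, further simplified by Konrad et al.~\cite{knww26}. A proof built on one of these would still
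have to bound the number of passes and simulate them online. Our proof needs neither step.

D\"urr et al.\ also introduced \Cat{} algorithms, in which the order used by \Rank{} is specified by a category for
each $B$-vertex, and they reached ratio $\frac35$ with two categories. Borodin, Pankratov and Salehi-Abari \cite{bps17}
iterated that construction and showed that its ratio converges to about $0.618$. Recently, Chowdhury \cite{c26} obtained
ratio $1-\eps$ with $\lceil 1/\eps \rceil$ categories on instances in which the neighbourhoods of the arriving vertices
form a decreasing chain, and sharpened the lower bound to $n \log \frac1\eps - \Order(n)$ by an exponential moment
estimate. For matching in arbitrary bipartite graphs, that paper lists the gap between $\Omega(n \log \frac1\eps)$ and
$\Order(n/\eps^5)$ as open.

\paragraph*{Our Results}
We prove the following two statements from first principles.
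\begin{enumerate}
 \item For every integer $k \ge 1$, there is a deterministic $\frac{k}{k+1}$-competitive \Cat{} algorithm with $k$
 categories. Hence $m \lceil \log \frac1\eps \rceil$ advice bits suffice for ratio $1-\eps$.
 \item For $0 < \eps \le \frac16$ and $n \ge 2/\eps$, every deterministic $(1-\eps)$-competitive algorithm needs at least
 $(1-\eps)\, n \log \frac{1}{5\eps}$ advice bits on inputs with $m = n$.
\end{enumerate}
They imply the result quoted above and show that the advice complexity of ratio $1-\eps$ is
$\Theta(n \log \frac1\eps)$; see Table~\ref{tab:results}. The results of \cite{dkr16} on random bits and on
sublogarithmic advice are not treated here.

\begin{table}[ht]
\small
\begin{center}
\begin{tabularx}{\textwidth}{|llX|}
\hline
Ratio & Advice bits & Type and source \\
\hline
$1$ & $\Theta(n \log n)$ & Upper and lower bound \cite{m14} \\
$1-\eps$ & $\Order(n/\eps^5)$ & Simulation of a streaming algorithm \cite{dkr16} \\
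$1-\eps$ & $m \lceil \log \frac1\eps \rceil$ & \Cat{} algorithm (Corollary~\ref{cor:ub}) \\
$1-\eps$ & $\Omega(n \log \frac1\eps)$ & Lower bound via string guessing \cite{dkr16} \\
$1-\eps$ & $n \log \frac1\eps - \Order(n)$ & Lower bound \cite{c26}, here by counting (Corollary~\ref{cor:lb}) \\
$2/3$ & $m$ & Two categories (Theorem~\ref{thm:ub}) \\
$3/5$ & $m$ & Two categories, computable in one greedy pass \cite{dkr16} \\
\hline
\end{tabularx}
\caption{Previous and new bounds for deterministic algorithms.\label{tab:results}}
\end{center}
\end{table}

\paragraph*{Techniques and Their Origins}
Our oracle runs the deferred acceptance algorithm of Gale and Shapley \cite{gs62}, except that a vertex rejected by all
its neighbours is promoted and starts again. Promotion is due to Kir\'aly \cite{k11}. The version with $k$ levels and its
$\frac{k}{k+1}$ size guarantee are due to Kavitha \cite{k14}, who used them for popular matchings. We reprove this guarantee
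with vertex weights of the kind familiar from auction algorithms \cite{dgs86,alt21}. What we add is a choice of preferences,
arrival order on one side and identifiers on the other, under which an online algorithm can \emph{reconstruct the matching
from the final levels alone}. Behind this is the known fact that a stable matching can be found greedily when one side
shares a common preference order \cite{ims08}.

The lower bound uses the triangular graphs of \cite{kvv90}, as do \cite{m14,dkr16,c26}. On these graphs, an algorithm
that has lost few vertices can have matched only a few of those still available. This is the \emph{reserve law} of
\cite{c26}. Our contribution to the lower bound is only to replace the exponential moment estimate by a direct count.

\paragraph*{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} contains both proofs. Appendix~\ref{app:explicit}
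checks that, for large $n$, our lower bound also implies the explicit entropy form given in \cite{dkr16}.

\section{Preliminaries}\label{sec:prelim}
Let $[k] = \{1,\dots,k\}$ and $B = [m]$. We write $\Gamma(v)$ for the set of neighbours of $v$, $M(v)$ for the partner
of $v$ in a matching $M$, and $M^*$ for a maximum matching. Pairs of integers are compared lexicographically.

\paragraph*{Category Algorithms}
A function $c : B \to [k]$ defines the order $\sigma_c$ that sorts $B$ by the pairs $(c(b), b)$.
The online algorithm $\Rank(\sigma_c)$ matches each arriving vertex to the free neighbour $b$ with the smallest pair
$(c(b),b)$, and leaves it unmatched if no neighbour is free.

\paragraph*{The Tape Advice Model}
The oracle sees the graph and the arrival order and writes on a binary tape \cite{bkkkm09}. An algorithm uses $s$ advice
bits on a class of inputs if it never reads beyond the first $s$ bits on these inputs. Its first $i$ decisions are then a
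function of these $s$ bits and the first $i$ requests.

\section{Deterministic $(1-\eps)$-competitive Algorithms with Advice}\label{sec:main}

\subsection{Category Algorithm With $\Order(n \log \frac{1}{\eps})$ Bits of Advice}

In the oracle's computation, each $B$-vertex goes through its neighbours in arrival order up to $k$ times: first in
category $k$, then in category $k-1$, and so on. It pauses whenever a neighbour holds its proposal.

\begin{algorithm}[H]
\begin{algorithmic}
 \STATE \textbf{Oracle}
 \STATE For each $b \in B$, let $L_b$ list the pairs $(j,a) \in [k] \times \Gamma(b)$ by decreasing $j$ and, for equal $j$,
 in the arrival order of $a$
 \WHILE{there is a $b$ such that $L_b$ is not empty and no proposal of $b$ is held}
  \STATE Remove the first pair $(j,a)$ from $L_b$, and let $b$ send the proposal $(j,b)$ to $a$
  \STATE Vertex $a$ holds the smallest proposal it has received so far and rejects all others
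 \ENDWHILE
 \STATE For each $b \in B$, let $c(b)$ be the category $j$ of its last proposal ($c(b) = 1$ if $b$ is isolated)
 \STATE \textbf{Online algorithm, given $c$ as advice}
 \RETURN $\Rank(\sigma_c)$
\end{algorithmic}
\caption{\Cat{} algorithm with $k$ categories\label{alg:cat}}
\end{algorithm}

The loop ends after at most $k|E|$ proposals. Rejections are final, and $b$ proposes only while none of its proposals is
held, so only its latest proposal can be held. The proposals held at the end therefore form a matching $M$, in which a
matched vertex $a \in A$ holds $(c(M(a)), M(a))$. A vertex $b \in B$ that is unmatched in $M$ has exhausted its list.
Since each $a$ keeps its smallest proposal, we have:
\begin{equation}\label{eq:key}
 \text{If $b$ has sent $(j,b)$ to $a$, then $a$ is matched in $M$ and } \bigl(c(M(a)), M(a)\bigr) \le (j,b).
\end{equation}
We use this property twice: to show that the online algorithm finds $M$, and to show that $M$ is large.

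\begin{lemma}\label{lem:replay}
 $\Rank(\sigma_c)$ outputs $M$.
\end{lemma}
\begin{proof}
Suppose that $\Rank(\sigma_c)$ agrees with $M$ on all vertices that arrive before $a$. Then $M(a)$, if it exists, is
still free. Let $b$ be any free neighbour of $a$. Either $b$ is unmatched in $M$, or $M(b)$ arrives no earlier than $a$.
In both cases $b$ has reached the entry $(c(b),a)$ of its list, so it has sent $(c(b),b)$ to $a$. By~\eqref{eq:key},
$M(a)$ exists and is ranked no later than $b$. Thus, if $a$ has a free neighbour, then $\Rank(\sigma_c)$ chooses $M(a)$.
If it has none, then $a$ is unmatched in $M$ as well.
\end{proof}

\begin{lemma}\label{lem:size}
 $|M| \ge \frac{k}{k+1} |M^*|$.
\end{lemma}
\begin{proof}
For each edge $ab \in M$ with $b \in B$, set $y(b) = c(b)$ and $y(a) = k+1-c(b)$. Give all unmatched vertices weight
$y = 0$. The weights are non-negative and sum to $(k+1)|M|$.

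We claim that $y(a) + y(b) \ge k$ for every edge $ab \in E$. This is clear if $y(b) = k$. Otherwise, $b$ has proposed to
all its neighbours in category $y(b)+1$: if $b$ is unmatched, it has exhausted its list, and if $b$ is matched, it has
moved on to category $y(b)$. By~\eqref{eq:key}, $a$ is matched and $c(M(a)) \le y(b)+1$, that is, $y(a) \ge k - y(b)$.

Summing over the vertex-disjoint edges of $M^*$ gives $k|M^*| \le (k+1)|M|$.
\end{proof}

The oracle writes $c(1), \dots, c(m)$ in blocks of $\lceil \log k \rceil$ bits, which can be decoded without knowing
$n$ or $m$. The two lemmas now give the upper bound.

\begin{theorem}\label{thm:ub}
 For every integer $k \ge 1$, Algorithm~\ref{alg:cat} is a deterministic $\frac{k}{k+1}$-competitive online algorithm
 for \MBM{} that uses $m \lceil \log k \rceil$ advice bits.
\end{theorem}

Take $k = \lceil 1/\eps \rceil$. Then $\frac{k}{k+1} \ge 1-\eps$ and $\lceil \log k \rceil = \lceil \log \frac1\eps \rceil$.

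\begin{corollary}\label{cor:ub}
 For every $0 < \eps < 1$, ratio $1-\eps$ is achieved deterministically with
 $m \lceil \log \frac1\eps \rceil$ advice bits. In particular, $\Order(n/\eps^5)$ bits suffice.
\end{corollary}

\subsection{Matching $\Omega(n \log \frac{1}{\eps})$ Advice Lower Bound}

Let $m = n$. For a permutation $(b_1, \dots, b_n)$ of $B$, consider the input in which the $i$th request $a_i$ has the
neighbourhood
\[
 \Gamma(a_i) = \{b_i, \dots, b_n\} = B \setminus \{b_1, \dots, b_{i-1}\}.
\]
The edges $a_i b_i$ form a perfect matching. We show that the advice, together with the vertices that the algorithm
fails to match, leaves few possibilities for the permutation.

\begin{theorem}\label{thm:lb}
 Let $0 < \eps < 1$ and $d = \lfloor \eps n \rfloor$. If a deterministic online algorithm is $(1-\eps)$-competitive on
 these $n!$ inputs and uses $s$ advice bits, then
 \[
  2^s \ge \frac{(n-d)!}{(d+1)^{n-d}} .
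 \]
\end{theorem}
\begin{proof}
On each input, at most $d$ vertices of $B$ remain unmatched. Label each permutation with its $s$ advice bits and with a set
$D \subseteq B$ of exactly $d$ vertices that contains the unmatched ones. There are at most $2^s \binom{n}{d}$ labels.

Fix a label and a prefix $b_1, \dots, b_{i-1}$ of a permutation with this label. The prefix determines the first $i$ requests.
Together with the advice, it therefore determines the set $S$ of $B$-vertices that are matched once $a_i$ has been served,
and $|S| \le i$. None of $b_1, \dots, b_i$ has a neighbour that arrives after $a_i$, so all of them lie in $S \cup D$.
This set has at most $i+d$ elements, of which $i-1$ are taken by the prefix. Hence there are at most $d+1$ choices for $b_i$.

Trivially, there are also at most $n-i+1$ choices. So each label belongs to at most
$\prod_{i=1}^n \min\{d+1,\, n-i+1\} = d!\,(d+1)^{n-d}$ permutations, and
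\[
 n! \le 2^s \binom{n}{d}\, d!\, (d+1)^{n-d} = 2^s\, \frac{n!}{(n-d)!}\, (d+1)^{n-d}. \qedhere
\]
\end{proof}

Since $N! \ge (N/e)^N$, the theorem gives $s \ge (n-d) \log \frac{n-d}{e(d+1)}$. Using $n-d \ge (1-\eps)n$,
$d+1 \le \eps n + 1$ and $s \ge 0$, we obtain
\begin{equation}\label{eq:lb}
 s \ge (1-\eps)\, n \log \frac{1-\eps}{e\,(\eps + 1/n)} .
\end{equation}
For $\eps \le \frac16$ and $n \ge 2/\eps$, the fraction is at least $\frac{5}{9e\eps} > \frac{1}{5\eps}$. Moreover,
$\log 5 < \frac{9}{10} \log \frac1\eps$ and $\log 5 + \eps \log \frac1\eps < 3$ in this range, which yields the following.

\begin{corollary}\label{cor:lb}
 Let $0 < \eps \le \frac16$ and $n \ge 2/\eps$. Every deterministic $(1-\eps)$-competitive online algorithm for \MBM{}
 uses at least
 \[
  (1-\eps)\, n \log \tfrac{1}{5\eps} \;\ge\; \max\left\{ \tfrac{1}{12}\, n \log \tfrac1\eps,\;\; n \log \tfrac1\eps - 3n \right\}
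 \]
 advice bits on inputs with $m = n$.
\end{corollary}

Some condition relating $n$ and $\eps$ is unavoidable, because $\Order(n \log n)$ bits describe a maximum matching.
For $m = n$ and the parameters of Corollary~\ref{cor:lb}, our upper and lower bounds differ by at most four bits per
arriving vertex.

\begin{thebibliography}{10}

\bibitem{alt21}
Sepehr Assadi, S.~Cliff Liu, and Robert~E. Tarjan.
\newblock An auction algorithm for bipartite matching in streaming and massively parallel computation models.
\newblock In {\em Symposium on Simplicity in Algorithms (SOSA)}, 2021.

\bibitem{bhkkss14}
Hans-Joachim B\"ockenhauer, Juraj Hromkovi\v{c}, Dennis Komm, Sacha Krug, Jasmin Smula, and Andreas Sprock.
\newblock The string guessing problem as a method to prove lower bounds on the advice complexity.
\newblock {\em Theor. Comput. Sci.}, 554:95--108, 2014.

\bibitem{bkkkm09}
Hans-Joachim B\"ockenhauer, Dennis Komm, Rastislav Kr\'alovi\v{c}, Richard Kr\'alovi\v{c}, and Tobias M\"omke.
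\newblock On the advice complexity of online problems.
\newblock In {\em International Symposium on Algorithms and Computation (ISAAC)}, pages 331--340, 2009.

\bibitem{bps17}
Allan Borodin, Denis Pankratov, and Amirali Salehi-Abari.
\newblock On conceptually simple algorithms for variants of online bipartite matching.
\newblock arXiv:1706.09966, 2017.

\bibitem{c26}
Pratik Chowdhury.
\newblock The advice complexity of online {AdWords} with hard budgets.
\newblock arXiv:2611.35945, 2026.

\bibitem{dgs86}
Gabrielle Demange, David Gale, and Marilda Sotomayor.
\newblock Multi-item auctions.
\newblock {\em J. Polit. Econ.}, 94(4):863--872, 1986.

\bibitem{dkr16}
Christoph D\"urr, Christian Konrad, and Marc Renault.
\newblock On the power of advice and randomization for online bipartite matching.
\newblock In {\em European Symposium on Algorithms (ESA)}, 2016. arXiv:1602.07154.

\bibitem{ekms12}
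Sebastian Eggert, Lasse Kliemann, Peter Munstermann, and Anand Srivastav.
\newblock Bipartite matching in the semi-streaming model.
\newblock {\em Algorithmica}, 63:490--508, 2012.

\bibitem{gs62}
David Gale and Lloyd~S. Shapley.
\newblock College admissions and the stability of marriage.
\newblock {\em Amer. Math. Monthly}, 69(1):9--15, 1962.

\bibitem{ims08}
Robert~W. Irving, David~F. Manlove, and Sandy Scott.
\newblock The stable marriage problem with master preference lists.
\newblock {\em Discrete Appl. Math.}, 156(15):2959--2977, 2008.

\bibitem{kvv90}
Richard~M. Karp, Umesh~V. Vazirani, and Vijay~V. Vazirani.
\newblock An optimal algorithm for on-line bipartite matching.
\newblock In {\em ACM Symposium on Theory of Computing (STOC)}, pages 352--358, 1990.

\bibitem{k14}
Telikepalli Kavitha.
\newblock A size-popularity tradeoff in the stable marriage problem.
\newblock {\em SIAM J. Comput.}, 43(1):52--71, 2014.

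\bibitem{k11}
Zolt\'an Kir\'aly.
\newblock Better and simpler approximation algorithms for the stable marriage problem.
\newblock {\em Algorithmica}, 60(1):3--20, 2011.

\bibitem{knww26}
Christian Konrad, Kheeran~K. Naidu, Archie Walton, and Yiquan Wang.
\newblock On the {Assadi--Liu--Tarjan} auction algorithm for bipartite matching: Simplification, alternative analysis,
and hard instance.
\newblock arXiv:2607.07439, 2026.

\bibitem{m14}
Shuichi Miyazaki.
\newblock On the advice complexity of online bipartite matching and online stable marriage.
\newblock {\em Inf. Process. Lett.}, 114(12):714--717, 2014.

\end{thebibliography}

\appendix

\section{The Explicit Lower Bound of D\"urr et al.}\label{app:explicit}

The $\Omega(n \log \frac1\eps)$ bound is derived in \cite{dkr16} from the following estimate. For an integer $r \ge 3$,
$q = r!$ and $0 < \eps \le \frac1r - \frac1{r!}$, ratio $1-\eps$ requires
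$\frac12 \bigl(1 - H_q(\eps r)\bigr)\, n \log r$ advice bits, where
\[
 H_q(p) = p \log_q (q-1) - p \log_q p - (1-p) \log_q (1-p).
\]
We verify that, for every such $r$ and $\eps$, the bound~\eqref{eq:lb} is strictly larger for all sufficiently large $n$.
This comparison is not used elsewhere.

The function $H_q$ is concave with $H_q(0) = 0$ and $H_q(1-\frac1q) = 1$. As $\eps r \le 1 - \frac1q$, it follows that
$H_q(\eps r) \ge \eps r$. Put
\[
 x = \frac{1-\eps}{\eps} \qquad\text{and}\qquad u = \frac{1-\eps r}{1-\eps} = 1 - \frac{r-1}{x} \in (0,1).
\]
Divide both bounds by $(1-\eps)n$ and let $n \to \infty$. It then suffices to show that $\ln x - 1 > \frac{u}{2} \ln r$.

If $r = 3$, then $x \ge 5$, and $\ln 5 - 1 > 0.6 > \frac12 \ln 3$. If $r \ge 4$, then $\ln(r-1) > 1$, and so
\[
 \ln x - 1 = -\ln(1-u) + \bigl(\ln(r-1) - 1\bigr) > u + u \bigl(\ln(r-1) - 1\bigr) = u \ln (r-1) \ge \frac{u}{2} \ln r .
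\]

\end{document}
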